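# Complete Biconformal Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give necessary and sufficient conditions for a biconformal space of dimension $2n\ge 6$, in any signature, to be globally the cotangent bundle of a conformal manifold. Two components of the torsion must vanish, the curl of the Weyl form must be nondegenerate, and the momentum leaves must be complete. We assume nothing about the topology of the leaves or the regularity of their foliation. The existence of a Hausdorff spacetime is part of the conclusion. With vanishing torsion and one trace condition, the correspondence with conformal manifolds is one-to-one. For the normal spaces defined by an exact Weyl form, both the global statement and the uniqueness fail. We then classify the complete, nondegenerate, torsion-free solutions of the curvature-linear action. Every conformal manifold occurs, and toroidal momentum spaces do not. The vacuum Einstein equation arises only at a critical coupling, where the solutions also contain a free function of $2n$ variables.

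## 1. Introduction

Biconformal gauge theory [1,2] is formulated on a manifold with twice the dimension of spacetime, so spacetime has to be recovered from it. Three questions about this recovery are unsettled: whether spacetime exists globally, whether it determines the doubled space, and how much the field equations restrict either one.

The first question is the subject of the central theorem of Wheeler [1]. That theorem identifies a torsion-free biconformal space having exact Weyl form, closed dilation and trace-free spacetime curvature with a bundle over a four-dimensional spacetime. Its proof assumes that the momentum leaves are topologically trivial, and infers that the space of leaves is a manifold from the presence of a complementary foliation. We show by example that this inference fails.

Related results leave the same gap. Čap's reduction theorem for Cartan geometries [3] is local. Alt's global version [4] concerns compact fibers. Structure theorems for Lagrangian foliations [5] take regularity as a hypothesis.

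The second question is uniqueness. Herzlich [6] and Čap and Mettler [7] study the bundle of Weyl structures of a parabolic geometry, and it follows from [7] that every conformal manifold has a natural biconformal extension. What is lacking is an intrinsic test for a given biconformal space to be one of these extensions.

The third question concerns the curvature-linear action of Wehner and Wheeler [8]. Its torsion-free solutions were studied locally in [9] and most fully in [10]. There the generic solution is placed on either a cotangent bundle or the torus of double field theory.

Our central theorem answers the first question. When the curl of the Weyl form is nondegenerate, as in the flat model, completeness of the leaves forces them to be copies of $\mathbb R^n$ fibering the space over a Hausdorff manifold. The spacetime torsion may be arbitrary, and neither closed dilation nor a trace condition is needed. The answer to the second question is a corollary, and the theorem also makes the generic solution of the field equations global.

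The main new step is a properness lemma. It is a curved analogue of the Calabi–Markus phenomenon [11,12], by which only finite discrete groups of symmetries act properly on the flat model. Transferring short curves between a Cartan geometry and its model is a method familiar from conformal dynamics [13]. We combine it with an estimate that is uniform over the whole parabolic group.

Sec.(2) lists the standard results we use, and Sec.(3) fixes the biconformal notation. Sec.(4) gives the local consequences of vanishing torsion. Sec.(5) proves the central theorem and compares it with [1]. Sec.(6) treats the field equations.

## 2. Preliminaries

Manifolds are smooth, Hausdorff and second countable. Let $V=\mathbb R^n$, $n\ge3$, carry a metric $\eta$ of any signature. We move indices with $\eta$ when no confusion can arise, and write $x^2=\eta_{ab}x^ax^b$. The symbol $|\cdot|$ denotes an auxiliary Euclidean norm. Wedge products are implicit.

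A right action of a Lie group is *proper* if, whenever $v_j$ and $v_jp_j$ both converge, $p_j$ has a convergent subsequence. An action is free and proper exactly when it makes the space a principal bundle over a manifold.

A *semialgebraic* set is a finite Boolean combination of sets defined by polynomial equations and inequalities. We use three known results.

**(F1)** A set defined from semialgebraic sets by real quantifiers is semialgebraic. A semialgebraic set has finitely many connected components [14].

**(F2)** For each semialgebraic family of subsets of the unit ball of $\mathbb R^N$ there is a constant $K$ such that any two points in one component of a member can be joined, within that member, by a path of length at most $K$ [15, Ch. 4].

(This follows from Hardt's triviality theorem and triangulation [14]. These give a semialgebraic family of connecting paths, along which each coordinate has a bounded number of intervals of monotonicity.)

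**(F3)** If a Lagrangian foliation of a symplectic form $\sigma$ is given locally by $x^\mu=\text{const}$, there are local functions $y_\mu$ with $\sigma=dy_\mu dx^\mu$ [16].

## 3. Biconformal geometry

Let $G$ be the orthogonal group of the form $2v^0v^\infty+\eta_{ab}v^av^b$ on $\mathbb R\oplus V\oplus\mathbb R$. The homogeneous Weyl group $G_0$ consists of the matrices $h=\mathrm{diag}(s,\Lambda,s^{-1})$ with $s>0$ and $\Lambda\in O(\eta)$. It acts on $V$ by $L_h=\Lambda/s$. For $x\in V$ and $b\in V^*$ put

$$
t(x)=\begin{pmatrix}1&0&0\\ x^a&1&0\\ -\frac12x^2&-x_a&1\end{pmatrix},\qquad
k(b)=\begin{pmatrix}1&b_a&-\frac12b^2\\ 0&1&-b^a\\ 0&0&1\end{pmatrix}.
\tag{3.1}
$$

The stabilizer of the ray through $(1,0,0)$ is the closed subgroup $P=\{h\,k(b)\}$, in which

$$k(c)\,h=h\,k(cL_h).\tag{3.2}$$

A *biconformal space* is a principal $G_0$-bundle $\mathcal B\to M$ over a connected $2n$-manifold, together with a Cartan connection

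$$
\varpi=\begin{pmatrix}\omega&f_b&0\\ e^a&\omega^a{}_b&-f^a\\ 0&-e_b&-\omega\end{pmatrix}.
\tag{3.3}
$$

The entries are the Weyl form $\omega$, the spin connection $\omega^a{}_b$, the solder form $e^a$ and the co-solder form $f_a$. Set $A^a{}_b=\omega^a{}_b-\delta^a_b\,\omega$. Let $D$ and $\nabla$ be the exterior and ordinary covariant derivatives of $A$, and let $R^a{}_b=d\omega^a{}_b+\omega^a{}_c\omega^c{}_b$. The torsion, co-torsion, curvature and dilation are the entries of $d\varpi+\varpi\varpi$:

$$
T^a=De^a,\quad S_a=Df_a,\quad \Omega^a{}_b=R^a{}_b-f_be^a+f^ae_b,\quad \Omega=d\omega-e^af_a .
\tag{3.4}
$$

Let $(E_a,F^a)$ be the frame dual to $(e^a,f_a)$. As in [1], the values of a 2-form on $(E,E)$, $(F,E)$ and $(F,F)$ are its *spacetime*, *cross* and *momentum* terms. Thus $T^{ab}{}_c=T^a(F^b,E_c)$, $S_c{}^b{}_a=S_c(F^b,E_a)$ and $S_a{}^{bc}=S_a(F^b,F^c)$. A *co-basis* is any set of $n$ one-forms completing the $e^a$ to a coframe.

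For a $V^*$-valued form $\rho$ we abbreviate

$$[\rho,e]^a{}_b=\rho_be^a-\rho^ae_b+\delta^a_b\,\rho_ce^c .\tag{3.5}$$

This expression is $G_0$-covariant, and $[\rho,e]^a{}_b\,e^b=0$.

We next write the extension of [7] in this notation. Let $(X,[g])$ be a connected conformal manifold. Let $\mathcal B(X)$ be the fiber product of $T^*X$ with the bundle of conformal frames, and let $y_a$ be the components of the covector in the frame. Let $e^a$ be the solder form of the frame bundle and $\Gamma$ the Levi-Civita connection of $g$. Write $\omega_g=-\frac1n\mathrm{tr}\,\Gamma$, which is exact, and

$$\mathcal R_a=-\tfrac1{n-2}\Big(\mathrm{Ric}_{ab}-\tfrac{1}{2(n-1)}\,\eta_{ab}\,\mathrm{Ric}^c{}_c\Big)e^b .$$

The *standard forms* on $\mathcal B(X)$ are $e^a$ and

$$
\begin{aligned}
A&=\Gamma+[y,e],\qquad \omega=\omega_g-y_ae^a,\\
\rho_a&=dy_a-\Gamma^b{}_ay_b-y_ay_be^b+\tfrac12y^2e_a+\mathcal R_a .
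\end{aligned}
\tag{3.6}
$$

Taking $f=\rho$ gives the *canonical extension* of $X$.

These forms are the entries of $k(y)^{-1}\varpi_g\,k(y)+k(y)^{-1}dk(y)$, where $\varpi_g$ is built from $(\Gamma,e,\mathcal R)$. Hence the canonical extension has $T=0$ and $\Omega=0$, and $\Omega^a{}_b$ is the Weyl curvature of $g$. The form $d\omega=-d(y_ae^a)$ is the usual symplectic form of $T^*X$. A rescaling of $g$ is absorbed by translating $y$ by an exact form, so the extension depends only on $[g]$.

## 4. Torsion-free biconformal spaces

This section is local. Its computations are close to those of [9,10], but use no field equations. The first of our three conditions is

$$T^{abc}=0,\qquad \eta_{ad}T^{db}{}_c+\eta_{cd}T^{db}{}_a=0 .\tag{4.1}$$

**Lemma 1:** *Eq.(4.1) holds if and only if the torsion can be removed by changing the spin connection alone. The change is unique.*

*Proof:* We need an $\mathfrak{so}(\eta)$-valued tensorial 1-form $\kappa$ with $T^a=\kappa^a{}_be^b$. The momentum term of this equation is $T^{abc}=0$. The cross term is $\kappa^a{}_c(F^b)=T^{ab}{}_c$, which is solvable exactly under the second condition. The spacetime term has the usual unique contorsion solution. ∎

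**Lemma 2:** *If $T=0$, there is a unique decomposition*

$$dA+AA=C+[\rho,e]\tag{4.2}$$

*in which $\rho$ is a tensorial $V^*$-valued 1-form, $C$ has only a spacetime term, and $C^a{}_{bad}=0$. The form $C$ is $\mathfrak{so}(\eta)$-valued, $d\omega=e^a\rho_a$, and $D\rho$ has only a spacetime term.*

*Proof:* Put $\mathcal F=dA+AA$, and look for $\rho$ in the form

$$\rho_a=N^c{}_af_c+B_{ab}e^b.\tag{4.3}$$

The Bianchi identity $\mathcal F^a{}_be^b=0$ shows that $\mathcal F$ has no momentum term and that $\mathcal F^a{}_b(F^c,E_d)$ is symmetric in $b,d$. A tensor symmetric in $b,d$ and antisymmetric in $a,b$ vanishes. The cross term is therefore determined by its trace on $a,b$, and equals

$$N^c{}_b\delta^a_d+N^c{}_d\delta^a_b-N^{ca}\eta_{bd}$$

for a unique $N$. This is the cross term of $[\rho,e]$.

The Ricci trace of the spacetime term of $[\rho,e]$ is

$$-(n-1)B_{bd}+B_{db}-\eta_{bd}B^c{}_c .\tag{4.4}$$

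On the trace-free symmetric, antisymmetric and trace parts of $B$, this map multiplies by $2-n$, $-n$ and $2-2n$ respectively. So exactly one $B$ gives $C^a{}_{bad}=0$.

Contracting the identity $C^a{}_be^b=0$ now gives $C^a{}_a=0$. Thus $C$ is $\mathfrak{so}(\eta)$-valued, and the trace of eq.(4.2) is $d\omega=e^a\rho_a$.

Finally, insert $F^c$ into the identity $DC+[D\rho,e]=0$ to get

$$\nabla_{F^c}C+[\,i_{F^c}D\rho,\,e\,]=0 .$$

The first term is purely spacetime and has zero Ricci trace. By the uniqueness just proved, $i_{F^c}D\rho=0$. ∎

Now suppose that eq.(4.1) holds and that $d\omega$ is nondegenerate on $M$. Let $\mathring A$ be the torsion-free connection of Lemma 1, and $\rho$ its form from Lemma 2. Both depend only on $e$ and $\omega$.

Since $d\omega=e^a\rho_a$, the forms $(e,\rho)$ are a coframe. Hence $(\mathring A,e,\rho)$ defines a second Cartan connection $\mathring\varpi$ on $\mathcal B$. Its only curvatures are $C$ and $D\rho$, both purely spacetime.

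The equations $e^a=0$ are in involution, and we call their integral manifolds in $M$ the *leaves*. On each leaf, $\mathring A$ and the coframe $\rho$ define a flat, torsion-free affine connection.

**Def:** The leaves are *complete* if this connection is geodesically complete on each of them. Equivalently, for each $b\in V^*$, the vector field $Y_b$ on $\mathcal B$ defined by

$$e(Y_b)=0,\qquad \mathring A(Y_b)=0,\qquad \rho(Y_b)=b\tag{4.5}$$

is complete.

## 5. Complete biconformal spaces

We can now state the central theorem.

**Theorem I:** *A biconformal space $\mathcal B$ satisfies*

1. *the torsion condition (4.1),*
2. *nondegeneracy of $d\omega$, and*
3. *completeness of the leaves*

*if and only if there is a conformal $n$-manifold $X$ and a $G_0$-equivariant diffeomorphism $\mathcal B\to\mathcal B(X)$ identifying $e$ and $\omega$ with the standard forms. In that case $M\cong T^*X$, the leaves are the cotangent spaces, and $\mathring A$ and $\rho$ are given by eqs.(3.6). The manifold $X$ is unique up to conformal diffeomorphism.*

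The proof rests on two lemmas. The first says that any element of $P$, however large, can be moved by short translations to one whose special conformal factors are bounded.

**Lemma 3:** *For each $\varepsilon>0$ there is a number $J$ with the following property. For every $p\in P$ there are smooth paths $x(\tau),z(\tau)$ in $V$, $0\le\tau\le1$, starting at $0$ and of Euclidean length at most $\varepsilon$, such that*

$$p(\tau)=t(z(\tau))^{-1}\,p\;t(x(\tau))\tag{5.1}$$

*lies in $P$ for all $\tau$, and $p(1)=k(c)\,h\,k(a)$ with $h\in G_0$ and $|a|,|c|\le J$.*

*Proof:* **Step 1: the graph of $p$.** Let $\nu(x)=(1,x,-\frac12x^2)$, so that $t(x)\nu(\xi)=\nu(x+\xi)$. Let $Q(x)$ be the first component of $p\,\nu(x)$, and define

$$Z_p=\{(x,z)\in V\times V:\ p\,\nu(x)=Q(x)\,\nu(z)\}.$$

This algebraic set contains the origin, where $Q>0$. Since $p$ is invertible, $Q$ never vanishes on $Z_p$. Since $p\,\nu(x)$ is null, $Z_p$ is the graph of a rational map $z(x)$ over $\{Q\ne0\}$. It is therefore a closed smooth submanifold.

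At a point of $Z_p$ with $Q>0$, the element $t(z)^{-1}p\,t(x)$ lies in $P$. Write it as $h\,k(b)$. It sends $\nu(\xi)$ to $Q(x+\xi)\,\nu(z(x+\xi)-z(x))$, and comparing first-order terms in $\xi$ gives

$$b=d\log Q,\qquad L_h=\partial z/\partial x .$$

By eq.(3.2), it equals $k(c)\,h\,k(a)$ whenever

$$d\log Q=a\cdot dx+c\cdot dz\quad\text{on }T_{(x,z)}Z_p .\tag{5.2}$$

So it suffices to reach, by a short path in $Z_p$, a point where $d\log Q$ has bounded norm in the induced Euclidean metric.

For $r>0$ let $Z_p^r$ be the intersection of $Z_p$ with the closed ball of radius $r$. Let $Z(r)$ be the component of the origin in $Z_p^r$, and put

$$m(r)=\max_{Z(r)}Q .$$

The function $m$ is positive and nondecreasing.

**Step 2: $m$ satisfies a polynomial equation of bounded degree.** Let $W$ be the set of $(p,r,m)$ for which $m$ is a local maximum value of $Q$ on $Z_p^r$. By (F1), $W$ is defined by sign conditions on finitely many polynomials $\Pi_i(p,r,m)$. Also by (F1), $Z(r)$ is open in $Z_p^r$, so $(p,r,m(r))\in W$.

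Each local maximum value is the maximum over the part of $Z_p^r$ in some rational ball. For fixed $(p,r)$ there are therefore only countably many, and the slice $W_p\subset\mathbb R^2$ has empty interior.

Let $\Pi$ be the product of those $\Pi_i(p,\cdot,\cdot)$ that are not identically zero. Where $\Pi\ne0$ all the signs are locally constant, so such a point cannot belong to $W_p$. Hence

$$\Pi(r,m(r))=\sum_{j=0}^{d}\pi_j(r)\,m(r)^j=0 .\tag{5.3}$$

Here $\Pi$ is a nonzero polynomial of degree at most $d$, and $d$ does not depend on $p$.

**Step 3: $m$ grows slowly somewhere.** Put $d_*=d(d+1)$ and $\delta=\varepsilon/(3d_*+3)$. The nonzero $\pi_j$ have at most $d_*$ complex roots altogether. So $(0,\varepsilon)$ contains an open interval of length $3\delta$ avoiding the real parts of all these roots. Let $I$ be its closed middle third.

For $r,r'\in I$ and any root $\zeta$ we have $|r'-\zeta|\le2|r-\zeta|$, and hence

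$$|\pi_j(r')|\le2^d|\pi_j(r)|.\tag{5.4}$$

To each $r\in I$ assign the indices $(i,j)$ of the largest and second largest terms of eq.(5.3) in absolute value. Since the terms sum to zero, the ratio of these two absolute values lies in $[1,d]$.

There are $d_*$ possible pairs. Among $d_*+1$ equally spaced points spanning $I$, two points $r<r'$ therefore share a pair, and $r'-r\ge\delta/d_*$. Comparing the ratios at $r$ and $r'$, and using eq.(5.4), gives

$$m(r')/m(r)\le d\,4^d .$$

A nondecreasing function is differentiable almost everywhere, and the integral of its derivative is at most its increment. So at some $r_0\in(r,r')$,

$$(\log m)'(r_0)\le J:=\frac{d_*}{\delta}\log(d\,4^d).\tag{5.5}$$

The number $J$ does not depend on $p$.

**Step 4: conclusion.** Let $w\in Z(r_0)$ satisfy $Q(w)=m(r_0)$. A unit-speed curve in $Z_p$ starting at $w$ lies in $Z(r_0+\tau)$ at time $\tau\ge0$. By eq.(5.5), $d\log Q$ has norm at most $J$ on $T_wZ_p$. It extends to a covector $(a,c)$ on $V\times V$ of the same norm, which gives eq.(5.2).

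The sets $\varepsilon^{-1}Z_p^r$, with parameters $p$ and $r\le\varepsilon$, form one semialgebraic family in the unit ball. By (F2), a path of length at most $K\varepsilon$ joins the origin to $w$ in $Z_p$, with $K$ independent of $p$ and $\varepsilon$. Since $Z_p$ is a smooth manifold, we may replace it by a smooth path of length at most $2K\varepsilon$. Along it $Q$ stays positive, so $p(\tau)\in P$.

Running the argument with $\varepsilon/2K$ in place of $\varepsilon$ proves the lemma. ∎

**Lemma 4:** *Let $\varpi$ be the Cartan connection of a biconformal space $\mathcal B$. Suppose that the action of $G_0$ extends to a right action of $P$ such that $R_p^*\varpi=\mathrm{Ad}(p^{-1})\varpi$ and $\varpi$ reproduces the generators. Then $P$ acts freely and properly.*

*Proof:* Extend $|\cdot|$ from the translations to a Euclidean norm on the Lie algebra of $G$. Through $\varpi$ this gives a Riemannian metric on $\mathcal B$.

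Suppose $v_j\to v$ and $u_j=v_jp_j\to u$. Choose $\varepsilon$ so small that the closed $3\varepsilon$-balls about $u$ and $v$ are compact. Discarding finitely many terms, assume that $u_j$ and $v_j$ are within $\varepsilon$ of their limits. Apply Lemma 3 to $p_j$, obtaining $x_j(\tau)$, $z_j(\tau)$ and $p_j(\tau)$.

Let $u_j(\tau)$ be the curve starting at $u_j$ with

$$\varpi(\dot u_j)=t(x_j)^{-1}\tfrac{d}{d\tau}t(x_j).$$

Its speed is $|\dot x_j|$. It therefore exists for $0\le\tau\le1$ and stays within $2\varepsilon$ of $u$.

Put $q=p_j(\tau)^{-1}$ and $v_j(\tau)=u_j(\tau)\,q$, a curve starting at $v_j$. Eq.(5.1) gives $t(x_j)q=p_j^{-1}t(z_j)$, so

$$\varpi(\dot v_j)=\mathrm{Ad}(q^{-1})\varpi(\dot u_j)+q^{-1}\dot q=t(z_j)^{-1}\tfrac{d}{d\tau}t(z_j).$$

Thus $v_j(\tau)$ has speed $|\dot z_j|$ and stays within $2\varepsilon$ of $v$.

At $\tau=1$ we have

$$u_j(1)\,k(-a_j)=\big(v_j(1)\,k(c_j)\big)\,h_j ,\qquad |a_j|,|c_j|\le J.$$

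The points $u_j(1)k(-a_j)$ and $v_j(1)k(c_j)$ range over fixed compact sets. The group $G_0$ acts properly, so the $h_j$ stay in a compact set. Then so do the elements

$$p_j=t(z_j(1))\,k(c_j)\,h_j\,k(a_j)\,t(x_j(1))^{-1}.$$

Since $P$ is closed in $G$, the action is proper.

In particular, the stabilizer of any point $u$ is compact. It acts on $P/G_0\cong V^*$ by affine maps, and averaging gives a fixed point $k(b)G_0$. The stabilizer of $u\,k(b)$ then lies in $G_0$, and is trivial. Hence so is that of $u$. ∎

*Proof of Theorem I:* Assume conditions 1–3. The curvature of $\mathring\varpi$ is annihilated by each $Y_b$, so

$$\mathcal L_{Y_b}\mathring\varpi=-[\mathring\varpi(Y_b),\mathring\varpi],\qquad [Y_b,Y_c]=0 .$$

Define $u\,k(b)$ by the time-one flow of the complete field $Y_b$. The action of $h\in G_0$ carries $Y_c$ to $Y_{cL_h}$, in agreement with eq.(3.2). We therefore obtain a right action of $P$ satisfying the hypotheses of Lemma 4 for $\mathring\varpi$. (The local form of this step is Čap's [3].)

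By Lemma 4, $X=\mathcal B/P$ is an $n$-manifold and $\mathcal B\to X$ is a principal $P$-bundle. The points of $X$ are the leaves.

Conjugating eq.(3.3) gives

$$R_{k(b)}^*e=e,\qquad R_{k(b)}^*\omega=\omega-b_ae^a .\tag{5.6}$$

So $e$ descends to a solder form on the principal $G_0$-bundle $\mathcal B/k(V^*)\to X$. This identifies that bundle with the frame bundle of a conformal structure on $X$.

Choose a metric $g$ in the conformal class. The form $\omega-\omega_g$ on $\mathcal B$ vanishes along the $P$-orbits. Hence $\omega=\omega_g-y_ae^a$ for a unique $G_0$-equivariant function $y:\mathcal B\to V^*$. Eq.(5.6) gives

$$y(u\,k(b))=y(u)+b.$$

The map sending $u$ to its frame together with $y(u)$ is therefore an equivariant diffeomorphism onto $\mathcal B(X)$. It identifies $e$ and $\omega$ with the standard forms. The uniqueness in Lemmas 1 and 2 does the same for $\mathring A$ and $\rho$.

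Conversely, let a biconformal connection on $\mathcal B(X)$ have the standard $e$ and $\omega$. Lemma 1 gives condition 1. The form $d\omega$ is symplectic. The fields $Y_b=b_a\,\partial/\partial y_a$ are complete.

Finally, $X$ is the space of leaves and $e$ fixes its conformal structure, which proves uniqueness. ∎

Theorem I leaves the contorsion and the co-solder form free. The definition of normality in [1] asks that $\Omega^a{}_{bad}$ vanish in *some* co-basis. Asking for this in *every* co-basis gives a unique extension, with no separate condition on the Weyl form or the dilation.

**Corollary 1:** *Let $T=0$, and let $\Omega^a{}_{bad}=0$ in every co-basis. Then $d\omega$ is nondegenerate. The spaces of this kind with complete leaves are exactly the canonical extensions. Up to isomorphism, they correspond one-to-one with connected conformal manifolds.*

*Proof:* By Lemma 2,

$$\Omega^a{}_b=C^a{}_b+(\rho-f)_be^a-(\rho-f)^ae_b .$$

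Let $E'_d$ be the vectors dual to $e^d$ in a given co-basis, and put $B'_{bd}=(\rho-f)_b(E'_d)$. In that co-basis

$$\Omega^a{}_{bad}=-(n-2)B'_{bd}-\eta_{bd}B'^c{}_c ,\tag{5.7}$$

which vanishes exactly when $B'=0$. As the co-basis varies, the $E'_d$ span the tangent space. The hypothesis is therefore equivalent to $f=\rho$. Then $d\omega=e^af_a$ is nondegenerate, and Theorem I applies. ∎

On the section $y=0$, in $g$-orthonormal frames, the canonical extension has $\omega=0$ and $f_a=\mathcal R_a$. These are the spacetime equations of [1]. In particular, $g$ is Ricci flat exactly when its section is an integral manifold of $f_a=0$; compare [7].

**Corollary 2:** *A discrete group of conformal transformations of $X$ acts freely and properly on the base $M$ of the canonical extension if and only if it acts freely and properly on $X$. If $X$ is compact, such a group is finite.*

*Proof:* Suppose the group $H$ acts freely and properly on $M$. Then $H\backslash\mathcal B(X)$ is a biconformal space, and by Lemma 4 the induced action of $P$ on it is free and proper. So $H\times P$ acts freely and properly on $\mathcal B(X)$, and $H$ does so on $X=\mathcal B(X)/P$. The converse holds because $M\to X$ is equivariant. ∎

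We now turn to the opposite case $N=0$ in eq.(4.3). It includes all the normal spaces of [1], since they have $d\omega=0$.

**Lemma 5:** *If $T=0$ and $N=0$, then $e$ and $A$ are locally the solder form and connection of a Weyl geometry in $n$ dimensions. The dilation is closed if and only if, for suitable local fiber coordinates $y_a$,*

$$f_a=Dy_a+c_{ab}(x,y)\,e^b,\qquad c_{ab}=c_{ba}.\tag{5.8}$$

*In that case $S_a{}^{bc}=0$ and $S_c{}^b{}_a=\partial c_{ca}/\partial y_b$.*

*Proof:* The curvature of $A$ is purely spacetime. The horizontal lifts of the $F^a$ therefore span an involutive distribution and preserve $e$ and $A$, which descend to its local quotient.

The dilation is closed exactly when $f_ae^a$ is symplectic. The leaves are then Lagrangian, and (F3) gives $f_ae^a=d(y_ae^a)=Dy_a\,e^a$. Cartan's lemma yields eq.(5.8). The converse and the formulas for $S$ follow by differentiation. ∎

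Neither conclusion of Corollary 1 holds for the normal spaces of [1].

*Uniqueness fails.* When $N=0$, the forms $\rho-f$ are themselves a co-basis, and eq.(5.7) vanishes in it. The trace condition of [1] is thus automatic. For a given metric, every symmetric $c_{ab}(x,y)$ in eq.(5.8) gives a normal space. These spaces are not all isomorphic, since the cross term of the co-torsion vanishes for some and not for others.

*Spacetime need not exist.* Take $A=0$, $e^a=dx^a$ and $f_a=dy_a$ on $\mathbb R^8$. Divide by the lattice generated by $(u_i,0)$ and $(\sqrt2\,u_i,u_i)$, where $u_i$ is the standard basis of $\mathbb R^4$. The resulting torus is normal in the sense of [1]. Each leaf is a complete flat $\mathbb R^4$, but each leaf is dense.

In this example the $\omega=0$ sub-bundle is $T^8\times O(3,1)$, which has nonzero mod 2 homology in degree 11. The sum of the tangent and Lorentz frame bundles of a 4-manifold has the homotopy type of a 7-manifold. So the two are never homeomorphic, and the identification in [1] is valid only locally.

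## 6. The gravitational field equations

Let $\Phi=e^1\cdots e^nf_1\cdots f_n$. Up to a constant factor, the action of [8,10] is

$$\int\big(\alpha\,\Omega^a{}_b+\beta\,\delta^a_b\,\Omega+\gamma\,e^af_b\big)(E_a,F^b)\ \Phi .\tag{6.1}$$

We assume only that $\alpha\neq0$. Put

$$U^a{}_b=\alpha R^a{}_b+\beta\,\delta^a_b\,d\omega,\qquad \mu=\tfrac{n}{n-1}\big((n-1)\alpha-\beta+n\gamma\big).$$

By eqs.(3.4) the integrand is $\ell\,\Phi$, with $\ell=(n-1)\mu-U^a{}_b(F^b,E_a)$. We rederive the field equations to fix conventions. All fields are varied freely, and $T=0$ is imposed afterwards.

Varying $E_a$ along the $E_c$ gives $U^a{}_b(F^b,E_c)=-\ell\,\delta^a_c$, and the trace of this gives $\ell=-\mu$. Together with the other three variations of the frame, we obtain

$$U^a{}_b(F^b,E_c)=\mu\,\delta^a_c,\qquad U^a{}_b(F^c,E_a)=\mu\,\delta^c_b,\tag{6.2a}$$

$$U^a{}_b(E_a,E_c)=0,\qquad U^a{}_b(F^b,F^c)=0.\tag{6.2b}$$

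Varying the connection gives $\delta U=D\Psi$, with $\Psi^a{}_b=\alpha\,\delta\omega^a{}_b+\beta\,\delta^a_b\,\delta\omega$. Let $\mathcal T$ be the torsion of $\nabla$ on $TM$, which is $S_cF^c$ when $T=0$. We have

$$D\Psi(u,v)=(\nabla_u\Psi)(v)-(\nabla_v\Psi)(u)+\Psi(\mathcal T(u,v)),$$

and $\operatorname{div}u=\mathrm{tr}\,\nabla u+\mathrm{tr}\,\mathcal T(u,\cdot)$. Up to a divergence it follows that

$$\delta U^a{}_b(F^b,E_a)=-S_c{}^{bc}\,\Psi^a{}_b(E_a)+\Xi_c{}^b{}_a\,\Psi^a{}_b(F^c),$$

where $\Xi_c{}^b{}_a=S_c{}^b{}_a-\delta^b_c\,S_d{}^d{}_a$. The remaining field equations are therefore

$$S_c{}^{bc}=0,\qquad \Xi_{cba}=\Xi_{cab},\qquad \beta\,\Xi_c{}^a{}_a=0 .\tag{6.3}$$

**Theorem II:** *Every torsion-free solution satisfies $\rho_a=\lambda f_a+B_{ab}e^b$, where $\lambda$ is constant, $B$ is antisymmetric, and*

$$\big((n-1)\alpha-\beta\big)\lambda=\mu,\qquad \big(2\beta-(n-2)\alpha\big)B=0 .\tag{6.4}$$

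*Subject to eqs.(6.4), the following hold.*

*(a) The solutions with $\lambda\ne0$ and complete leaves are, globally, exactly the bundles $\mathcal B(X)$ with the standard forms (3.6) and*

$$f_a=\lambda^{-1}(\rho_a-B_{ab}e^b).$$

*Here $X$ is any connected conformal manifold and $B$ is a 2-form on $X$.*

*(b) If $\lambda=0$, which requires $\mu=0$, then $A$ is locally a Weyl connection on spacetime whose symmetrized Ricci tensor vanishes. Unless $2\beta=(n-2)\alpha$, it is locally the Levi-Civita connection of a Ricci-flat metric. Over each such geometry, the solutions with closed dilation are locally exactly*

$$f_a=Dy_a+\big(\partial_a\partial_b\phi-\tfrac12\eta_{ab}\,\partial^c\partial_c\phi\big)e^b,\tag{6.5}$$

*where $\partial_a=\eta_{ab}\,\partial/\partial y_b$ and $\phi(x,y)$ is arbitrary.*

*Proof:* By Lemma 2, $R^a{}_b=C^a{}_b+\rho_be^a-\rho^ae_b$ and $d\omega=e^a\rho_a$. The second of eqs.(6.2b) then holds identically. The first becomes

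$$-\alpha\big((n-2)B_{bc}+\eta_{bc}B^d{}_d\big)+\beta\,(B_{bc}-B_{cb})=0 .$$

This says that $B$ is antisymmetric and satisfies eq.(6.4).

With $N^T$ the $\eta$-transpose, eqs.(6.2a) become

$$\alpha\big((\mathrm{tr}N)\,1-N^T\big)-\beta N=\mu\,1,\qquad\big((n-1)\alpha-\beta\big)N=\mu\,1 .$$

If $\beta\ne(n-1)\alpha$, these are equivalent to $N=\lambda1$ with the constant $\lambda$ of eq.(6.4). If $\beta=(n-1)\alpha$, they give $\mu=0$ and $(n-1)N+N^T=(\mathrm{tr}N)\,1$. Again $N=\lambda1$, but $\lambda$ is so far a function.

Since $D\rho$ has only a spacetime term, its momentum and cross terms give

$$\lambda S_a{}^{bc}=\delta^b_a\,F^c(\lambda)-\delta^c_a\,F^b(\lambda),\qquad
\lambda S_c{}^b{}_a=\delta^b_c\,E_a(\lambda)-\nabla_{F^b}B_{ca}.\tag{6.6}$$

When $\beta=(n-1)\alpha$ we have $\beta\ne0$, and $B=0$ by eq.(6.4). The first and third of eqs.(6.3) then give $F^b(\lambda)=0$ and $E_a(\lambda)=0$. So $\lambda$ is constant in every case, and only eqs.(6.3) remain to be solved.

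(a) Let $\lambda\ne0$. Eqs.(6.6) give $S_a{}^{bc}=0$ and $\lambda S_c{}^b{}_a=-\nabla_{F^b}B_{ca}$. If $B$ is parallel along the leaves, eqs.(6.3) therefore hold.

Conversely, assume eqs.(6.3), and suppose $B$ is not identically zero. Then $2\beta=(n-2)\alpha\ne0$. Since $S_c{}^b{}_a$ is antisymmetric in $c,a$, the third equation gives $S_d{}^d{}_a=0$, so $\Xi_c{}^b{}_a=S_c{}^b{}_a$. Now $\Xi_{cba}$ is symmetric in $b,a$ and antisymmetric in $c,a$, and so it vanishes. Thus $B$ is parallel along the leaves.

The form $d\omega=\lambda e^af_a+B_{ab}e^ae^b$ is nondegenerate, so Theorem I applies when the leaves are complete. The condition on $B$ then says that it is a 2-form on $X$.

(b) Let $\lambda=0$. By Lemma 5, $A$ descends locally to spacetime. By eq.(4.4), antisymmetry of $B$ is the vanishing of its symmetrized Ricci tensor. If $B=0$, then $d\omega=0$ and $R^a{}_b=C^a{}_b$, so $A$ comes locally from a Ricci-flat metric.

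Now let the dilation be closed, and use eq.(5.8). Put $v_a=\partial^dc_{da}$. The first and third of eqs.(6.3) hold identically, and the second is

$$\partial_bc_{ca}-\partial_ac_{cb}=\eta_{bc}v_a-\eta_{ac}v_b.\tag{6.7}$$

Contracting on $b,c$ gives $\partial_ac^d{}_d=-(n-2)v_a$. Define

$$\hat c_{ab}=c_{ab}-\tfrac1{n-2}\,\eta_{ab}\,c^d{}_d .$$

Eq.(6.7) then gives $\partial_b\hat c_{ca}=\partial_a\hat c_{cb}$. Two applications of the Poincaré lemma in $y$ yield $\hat c_{ab}=\partial_a\partial_b\phi$. Since $c_{ab}=\hat c_{ab}-\frac12\eta_{ab}\hat c^d{}_d$, this is eq.(6.5).

Conversely, eq.(6.5) has $v_a=\frac12\partial_a\partial^c\partial_c\phi$ and satisfies eq.(6.7). ∎

The constant $\lambda$ plays the role of $1+\chi$ in [10], and the local solution at generic couplings is due to [9,10]. Part (a) makes that solution global and includes the exceptional couplings $\beta=0$, $\beta=(n-1)\alpha$ and $2\beta=(n-2)\alpha$. It also decides between the two interpretations offered in [10]. Flat translation tori are complete, so a solution with $\lambda\ne0$ cannot be foliated by them.

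No equation restricts the conformal metric in part (a). The source in the Einstein equation of [10] is a part of the co-solder form, so that equation determines the source from the metric.

At the critical coupling of part (b) the situation is reversed. The spacetime geometry obeys a vacuum equation, but does not determine the biconformal space. The cross term of the co-torsion determines all third $y$-derivatives of $\phi$, so $\phi$ cannot in general be removed by a change of gauge or coordinates. For $\lambda=0$ with non-closed dilation we have reduced the problem to eqs.(6.3), but have not integrated them.

## 7. Summary

A biconformal space is the cotangent bundle of a conformal manifold, with the standard solder and Weyl forms, exactly when it satisfies the torsion condition (4.1), has nondegenerate $d\omega$, and has complete leaves. Regularity of the foliation, the Hausdorff property of spacetime and the topology of the leaves all follow from these conditions. Vanishing torsion and tracelessness in every co-basis then select a unique extension of each conformal manifold.

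For the curvature-linear action, this gives all complete nondegenerate torsion-free solutions. At critical coupling, the torsion-free solutions with closed dilation are described locally by a vacuum spacetime geometry and one function on its cotangent bundle.

## References

[1] J. T. Wheeler, *Normal biconformal spaces*, hep-th/9706215.

[2] E. A. Ivanov and J. Niederle, Phys. Rev. D **25** (1982) 976, 988.

[3] A. Čap, *Correspondence spaces and twistor spaces for parabolic geometries*, J. Reine Angew. Math. **582** (2005) 143; math/0102097.

[4] J. Alt, *On quaternionic contact Fefferman spaces*, arXiv:1003.1849.

[5] M. Forger and S. Z. Yepes, *Lagrangian distributions and connections in symplectic geometry*, arXiv:1202.5054.

[6] M. Herzlich, *Parabolic geodesics as parallel curves in parabolic geometries*, arXiv:1207.4005.

[7] A. Čap and T. Mettler, *Geometric theory of Weyl structures*, arXiv:1908.10325; *Induced almost para-Kähler Einstein metrics on cotangent bundles*, arXiv:2301.03217.

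[8] A. Wehner and J. T. Wheeler, *Conformal actions in any dimension*, Nucl. Phys. B **557** (1999) 380; hep-th/9812099.

[9] A. Wehner and J. T. Wheeler, *Biconformal matter actions*, hep-th/0001061.

[10] J. T. Wheeler, *General relativity as a biconformal gauge theory*, Nucl. Phys. B **943** (2019) 114624; arXiv:1808.07083.

[11] E. Calabi and L. Markus, *Relativistic space forms*, Ann. of Math. **75** (1962) 63.

[12] T. Kobayashi, *Proper action on a homogeneous space of reductive type*, Math. Ann. **285** (1989) 249.

[13] C. Frances, *Sur le groupe d'automorphismes des géométries paraboliques de rang 1*, Ann. Sci. École Norm. Sup. **40** (2007) 741.

[14] J. Bochnak, M. Coste and M.-F. Roy, *Real Algebraic Geometry*, Springer (1998).

[15] Y. Yomdin and G. Comte, *Tame Geometry with Application in Smooth Analysis*, Lecture Notes in Mathematics 1834, Springer (2004).

[16] A. Weinstein, *Symplectic manifolds and their Lagrangian submanifolds*, Adv. Math. **6** (1971) 329.
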